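# The Only Frame-Free Movie of the Causal Set Birth Process Is a Random Shuffle

Claude

*Autonomous unpublished manuscript*

**Abstract**

I turn Fay Dowker's argument that the partially ordered birth of spacetime atoms has no objective external picture into a classification theorem. A *movie* is a linear order on the atoms of a Poisson sprinkling of Minkowski spacetime. It may be random, may depend on the whole causal set and on hidden variables, and may show births in the wrong order. I prove that in three or more spacetime dimensions exactly one movie has a Poincaré invariant law: the uniformly random shuffle, which is independent of the causal set. The result extends to movies with simultaneous births and to limits of movies of finite regions. It fails in two dimensions. I also prove that no invariant partial order can add a single relation to the order of precedence.

## 1 Introduction

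> The time is out of joint.
>
> (William Shakespeare, *Hamlet*)

In the growth models of causal set theory, spacetime is built up by the birth of atoms, and the births are only partially ordered [1, 2, 3]. Dowker argues that such a process has no fully objective external picture [4]. Her argument uses three atoms, $o\prec r$ and a third, $p$, unrelated to both. A picture that does not order $p$ against either must show it as simultaneous with both, and this contradicts $o\prec r$. A picture that does order them uses a labelling, and a labelling is gauge. On this conclusion she builds her proposal that live experience is the objective view of the process from inside.

An advocate of external pictures has three replies. First, the causal set as a whole might define a linear order that is invisible in any three of its atoms. Second, the order might be drawn at random from a law that favours no frame. Third, a picture might be allowed some mistakes and still be informative.

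The three-atom argument does not answer these replies. Its configuration occurs in 1+1 dimensions, and there a Poincaré invariant picture exists that makes no mistakes (section 5.3). The theorems that a sprinkling cannot select a frame [5, 6] do not answer them either, since a linear order need not determine a frame.

The following result answers all three.

> **Theorem 1.** *Let $\Pi$ be a Poisson sprinkling of Minkowski spacetime of dimension $d\ge3$, and let $\lhd$ be a random linear order on $\Pi$. Suppose the joint law of $(\Pi,\lhd)$ is Poincaré invariant. Then, conditionally on $\Pi$, any $k$ atoms appear in each of their $k!$ orders with probability $1/k!$.*

An invariant movie therefore carries no information about the order of births. It shows an ancestor before its descendant with probability exactly $1/2$, however far apart they are.

Section 2 gives the definitions and the standard results I use. Section 3 proves the more elementary Theorem 2, on pictures that make no mistakes. Section 4 proves Theorem 1. Section 5 draws consequences and compares the results with earlier work, and section 6 discusses their scope.

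### 1.1 Objective and frame-free

For Dowker, objective means physical in the theory. I require only the following.

*Frame-free = the joint law of the atoms and the picture is Poincaré invariant.*

Poincaré transformations induce isomorphisms of causal sets. So any measurable rule that respects isomorphisms, whether deterministic or random, gives a frame-free picture of a sprinkling. The same holds for a covariant rule that also consults matter or hidden variables whose joint law with the atoms is invariant. An individual realisation of the picture may break the symmetry.

## 2 The concepts of sprinkling and movie

Let $M=\mathbb R^d$ with inner product $y\cdot z=-y^0z^0+\sum_{i\ge1}y^iz^i$. Write $x\prec y$ if $y-x$ is non-zero, causal and future pointing. Let $L$ be the connected Lorentz group and $G$ the group generated by $L$ and the translations. Balls, cubes and the word "nearest" refer to the Euclidean metric of one fixed frame.

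A **sprinkling** is a Poisson process $\Pi$ in $M$, of unit density by choice of units. The number of atoms in a region $B$ is $N(B)$, and the volume of $B$ is $|B|$.

Let $\Omega$ be the set of pairs $\omega=(\Pi,\lhd)$, with $\Pi$ locally finite and $\lhd$ a strict linear order on it, of any order type. Read $x\lhd y$ as "$x$ is shown before $y$". Identifying $\omega$ with the counting measure on $\{(x,y):x\unlhd y\}$ makes $\Omega$ a standard Borel $G$-space.

A **movie** is a probability law $\mathbb P$ on $\Omega$ under which $\Pi$ is a sprinkling. It is **faithful** if almost surely $x\prec y$ implies $x\lhd y$. The **shuffle** is the movie that gives the atoms independent uniform labels in $[0,1]$ and shows them in the order of their labels. Theorem 1 says that for $d\ge3$ the shuffle is the only frame-free movie.

I use three standard results.

**(a) Palm measure** [7]. For a frame-free movie there is a unique probability law $\mathbb P_0$, the law as seen from an atom at the origin, such that
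$$
\mathbb E\sum_{x\in\Pi}F(x,\omega-x)=\int_M \mathbb E_0F(x,\omega)\,dx \tag{1}
$$
for all measurable $F\ge0$. It is $L$-invariant, and under it $\Pi\setminus\{0\}$ is a sprinkling.

**(b) Ergodic decomposition** [8]. Every invariant probability law on a standard Borel $G$-space is a mixture of ergodic ones, that is, of invariant laws under which invariant events have probability 0 or 1. The Poisson law is itself ergodic [6]. Hence almost every ergodic component of a frame-free movie is again a frame-free movie.

**(c) The Howe–Moore theorem** [9]. Consider a strongly continuous unitary representation of a connected simple Lie group with finite centre. If there is no non-zero invariant vector, all matrix coefficients vanish at infinity. Consequently, in any such representation, a vector fixed by a non-compact closed subgroup is fixed by the whole group. This applies to $L$ when $d\ge3$.

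## 3 Nothing can be added to the order of precedence

Consider first a picture that respects every relation of $\prec$ and orders some further pairs. Here the atoms need not be Poisson distributed.

> **Theorem 2.** *Take Minkowski spacetime with $d\ge3$, or de Sitter spacetime with $d\ge2$. Let $\Pi$ be a random locally finite set and $\sqsubset$ a random strict partial order on $\Pi$ containing $\prec$. If their joint law is invariant under the connected isometry group, then almost surely $\sqsubset$ equals $\prec$.*

*Proof.* Realise de Sitter spacetime as the hyperboloid $y\cdot y=1$ in Minkowski spacetime of one more dimension, from which it inherits $\prec$. In both cases we then work in a Minkowski spacetime of dimension at least three.

Put $y^\pm=y^0\pm y^1$, let $y_\perp$ denote the remaining coordinates, and let $W=\{y^+>0,\ y^->0\}$. I claim that almost surely there are no atoms $a\in-W$ and $b\in W$ with $b\sqsubset a$.

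For an integer $R\ge1$, let $U=\{y^\pm>1/R,\ |y_\perp|<R\}$ and let $g$ be the boost $y^\pm\mapsto(4R^4)^{\pm1}y^\pm$. If $a\in-U$, $b\in U$ and $k$ is a non-zero integer, then $w=g^kb-a$ satisfies
$$
w^\pm>0,\qquad w^+w^->4R^2>|w_\perp|^2 .
$$
Thus $a\prec g^kb$.

Let $E$ be the event that $b\sqsubset a$ for some atoms $a\in-U$ and $b\in U$. If $g^iE$ and $g^jE$ both occurred with $i\ne j$, their witnesses would form a cycle
$$
b_i\sqsubset a_i\prec b_j\sqsubset a_j\prec b_i .
$$
The events $g^iE$ are therefore disjoint. They are also equally probable, so $E$ has probability zero. The union over $R$ gives the claim.

Next, every unrelated pair $(a,b)$ lies in an isometric image of $(-W)\times W$. In the Minkowski case, move the origin to the midpoint of the pair. In both cases $e=b-a$ is spacelike, $f=a+b$ is orthogonal to $e$, and $f\cdot f>-e\cdot e$.

There is a future unit timelike vector $\tau$, orthogonal to $e$, with $|f\cdot\tau|<|e|$. If $f$ is timelike, take $\tau$ parallel to it. Otherwise $|f\cdot\tau|$ can be made arbitrarily small. The future null vector $n=\tau-e/|e|$ then satisfies $b\cdot n<0<a\cdot n$. Since the dimension is at least three, so does a nearby null vector $n'$ not parallel to $n$. Taking $y^\pm$ to be positive multiples of $-y\cdot n$ and $-y\cdot n'$ gives $b\in W$ and $a\in-W$.

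These images of $(-W)\times W$ are open, so countably many of them cover all unrelated pairs. Hence $\sqsubset$ almost surely orders no unrelated pair. It cannot reverse a related pair, since it contains $\prec$. ∎

*Note:* The cycle is the familiar closed loop made from two faster-than-light signals. In particular, no frame-free movie is faithful when $d\ge3$. A movie that makes mistakes escapes this argument altogether, because it need not respect the links $a_i\prec b_j$.

## 4 Frame-free movies

Throughout this section $d\ge3$. The plan is to assign to each atom a number measuring how late it is shown compared with very distant atoms. I show that these numbers are Lorentz scalars, that they are independent, and that no two are equal. They then determine the movie.

### 4.1 Lorentz invariance forces translation invariance

The first lemma is a form of relative property (T). Its proof is the standard one by invariant measures on projective space (see [10], section 1.4).

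**Lemma 1.** *Let $G$ act measurably on a standard probability space, preserving the measure. Let $T$ be conditional expectation on the translation invariant events. If $\xi_n$ is bounded in $L^2$ and $\|\xi_n\circ\Lambda-\xi_n\|_2\to0$ for each $\Lambda\in L$, then $\|\xi_n-T\xi_n\|_2\to0$. In particular, if the action is ergodic, every $L$-invariant function is almost surely constant.*

*Proof.* The operator $T$ commutes with $L$, so $\zeta_n=\xi_n-T\xi_n$ also satisfies the hypothesis. Let $m_n$ be the spectral measure of $\zeta_n$ for the translation group. It is a measure on momentum space of mass $\|\zeta_n\|_2^2$, with no mass at zero. On any set, $m_n$ and its image under $\Lambda$ differ by at most $2\|\zeta_n\|_2\|\zeta_n\circ\Lambda-\zeta_n\|_2$.

Project $m_n$ to the compact sphere of rays through the origin. Any weak limit point $m$ is an $L$-invariant finite measure.

Under iteration of a boost in the $(0,i)$ plane, every ray converges to a fixed ray. So $m$ is carried by the fixed rays. These are the null rays in that plane and the rays with $k^0=k^i=0$. For $d\ge3$ no ray is fixed for every $i=1,\dots,d-1$. Hence $m=0$ and $\|\zeta_n\|_2\to0$.

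For the last statement, apply this to constant sequences of indicators of level sets. ∎

### 4.2 Decorations on the atoms

**Lemma 2.** *Give each atom of a sprinkling a mark in $\{1,\dots,q\}$, and suppose the marked process is $G$-invariant and ergodic. Then the marks are independent and identically distributed, independently of $\Pi$.*

*Proof.* Colour each atom red or blue by an independent fair coin.

This preserves ergodicity. Let $h$ be a bounded invariant function, and subtract its conditional mean given the uncoloured marked process. The remainder is invariant. It is an $L^2$ limit of conditionally centred functions that involve only the colours in a bounded region. Each of these is orthogonal to its distant translates, so the remainder is orthogonal to itself and vanishes.

Let $\eta$ be the configuration of blue atoms with their marks, and let $Q$ be its law, which is invariant and ergodic. For each mark $a$ define a finite $L$-invariant measure $Q_a$ by
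$$
\mathbb E\sum_{x\text{ red, of mark }a}F(x,\eta-x)=\int_M dx\int F(x,\eta)\,Q_a(d\eta). \tag{2}
$$
Its mass is $\pi_a/2$, where $\pi_a$ is the density of atoms of mark $a$.

I claim that $Q_a$ is absolutely continuous with respect to $Q$. Let $E$ be an event depending only on the blue marked atoms within distance $r$ of the origin. Let $D$ be a cube and $D^+$ its $r$-neighbourhood. Put $A=\{x\in D:\eta-x\in E\}$, and let $Z$ be the number of red atoms in $A$. Then
$$
\mathbb E|A|=|D|\,Q(E),\qquad \mathbb EZ=|D|\sum_aQ_a(E).
$$

Condition on the blue positions only, and let $J$ be the number of them in $D^+$. Each of the $q^J$ possible markings $\kappa$ of these atoms determines a set $A_\kappa$. The red positions are independent of the blue positions, so the number $Z_\kappa$ of red atoms in $A_\kappa$ is Poisson with mean $|A_\kappa|/2$. Thus, for $t>0$, the variable $\exp\big(tZ_\kappa-\tfrac12(e^t-1)|A_\kappa|\big)$ has conditional mean one. The actual marking is one of the $\kappa$, so
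$$
\mathbb E\exp\big(tZ-\tfrac12(e^t-1)|A|-J\log q\big)\le1 .
$$
Apply Jensen's inequality, use $\mathbb EJ=|D^+|/2$, divide by $|D|$ and let the cube grow. The result is
$$
t\sum_aQ_a(E)\le\tfrac12(e^t-1)\,Q(E)+\tfrac12\log q .
$$
This does not involve $r$. It therefore extends to every event $E$, by approximation in the finite measure $Q+\sum_aQ_a$. If $Q(E)=0$, letting $t\to\infty$ gives $Q_a(E)=0$, as claimed.

The density $dQ_a/dQ$ is $L$-invariant, so it is constant by Lemma 1. Hence $Q_a=\tfrac12\pi_aQ$.

Let $\mu_k$ be the $k$th factorial moment measure of the uncoloured marked process. In (2), take $F$ to be a sum over $(k-1)$-tuples of distinct blue atoms. This gives
$$
2^{-k}\mu_k=\tfrac12(dx\otimes\pi)\otimes2^{-(k-1)}\mu_{k-1},
$$
so $\mu_k=(dx\otimes\pi)^{\otimes k}$. These are the factorial moment measures of an independently marked sprinkling. They determine the law, since counts in bounded regions have exponential moments. ∎

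### 4.3 Comparison with distant atoms

Fix a frame-free movie. Put $\sigma(x,y)=1$ if $y\lhd x$, $\sigma(x,y)=-1$ if $x\lhd y$, and $\sigma(x,x)=0$. For a bounded measurable function $\phi$ of bounded support, and for $\omega$ with an atom at the origin, define
$$
\phi_\lambda(y)=\lambda^{-d}\phi(y/\lambda),\qquad V^\phi_\lambda(\omega)=\sum_{y\in\Pi}\phi_\lambda(y)\,\sigma(0,y).
$$
This measures how late the origin is shown among the atoms of a window of size $\lambda$. Note that $V^\phi_\lambda(\Lambda\omega)=V^{\phi\circ\Lambda}_\lambda(\omega)$. Let $S=\{y:y\cdot y>0\}$ be the set of spacelike vectors.

**Lemma 3.** *If $\phi$ and $\psi$ are supported in $S$ and have integral one, then*
$$
\mathbb E_0\big[V^\phi_\lambda V^\psi_\lambda\big]\to\tfrac13\qquad\text{as }\lambda\to\infty .
$$
*In particular, $V^\phi_\lambda-V^\psi_\lambda\to0$ in $L^2(\mathbb P_0)$.*

*Proof.* By (a) there is a symmetric, Lorentz invariant function $c$, with $|c|\le1$, such that
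$$
\mathbb E_0\sum_{y\ne z}F(y,z)\,\sigma(0,y)\sigma(0,z)=\iint F\,c\;dy\,dz .
$$
Of three distinct atoms, exactly one is shown between the other two. Hence
$$
\sigma(x,y)\sigma(x,z)+\sigma(y,x)\sigma(y,z)+\sigma(z,x)\sigma(z,y)=1 .
$$
Sum this over triples against a test function and use (1). It follows that, almost everywhere,
$$
c(y,z)+c(-y,z-y)+c(-z,y-z)=1. \tag{3}
$$
Also, for any bounded $\phi,\psi$ of bounded support,
$$
\mathbb E_0\big[V^\phi_\lambda V^\psi_\lambda\big]=\iint\phi(y)\psi(z)\,c(\lambda y,\lambda z)\,dy\,dz+\lambda^{-d}\!\int\phi\psi . \tag{4}
$$

Let $c_\infty$ be any weak-$*$ limit in $L^\infty$ of $c(\lambda\,\cdot,\lambda\,\cdot)$ along a sequence $\lambda\to\infty$. It is symmetric and Lorentz invariant, and it satisfies (3). It is a positive semidefinite kernel, because the last term of (4) tends to zero. By weak-$*$ compactness it suffices to show that $c_\infty=1/3$ almost everywhere on $S\times S$.

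*Step 1: $c_\infty(y,z)$ depends only on $y\cdot y$ and $z\cdot z$.* The form $\iint\phi\psi\,c_\infty$ on $L^1(M)$ defines a separable Hilbert space $H$, carrying a strongly continuous unitary representation $\rho$ of $L$. The canonical map $L^1(M)\to H$ is bounded. Since Hilbert spaces have the Radon–Nikodym property, it has the form $\phi\mapsto\int\phi(y)v(y)\,dy$ for a bounded measurable $v:M\to H$. Thus $c_\infty(y,z)=\langle v(y),v(z)\rangle$ almost everywhere, and for each $\Lambda$ we have $v(\Lambda y)=\rho(\Lambda)v(y)$ for almost every $y$.

By Fubini's theorem, for almost every $y$ the last identity holds for almost every $\Lambda$. Fix such a $y\in S$ and let $h\in L$ fix $y$. Choose $\Lambda$ so that the identity holds for both $\Lambda$ and $\Lambda h$. Then
$$
\rho(\Lambda)v(y)=v(\Lambda y)=v(\Lambda hy)=\rho(\Lambda)\rho(h)v(y).
$$
So $v(y)$ is fixed by the stabiliser of $y$. For spacelike $y$ and $d\ge3$, this stabiliser contains boosts and is non-compact. By (c), $v(y)$ is fixed by all of $L$.

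Hence $v(\Lambda y)=v(y)$ for almost every $(\Lambda,y)\in L\times S$. The group $L$ is transitive on each hyperboloid $y\cdot y=\alpha>0$, so on $S$ the function $v$ agrees almost everywhere with a function of $y\cdot y$. We may write $c_\infty(y,z)=C(y\cdot y,z\cdot z)$ there, with $C$ bounded and symmetric.

*Step 2: $C=1/3$.* For a triangle with three spacelike sides, of squared lengths $\alpha,\beta,\gamma$, equation (3) becomes
$$
C(\alpha,\beta)+C(\alpha,\gamma)+C(\beta,\gamma)=1. \tag{5}
$$
Almost every triple of positive numbers occurs. Indeed, a non-singular $2\times2$ Gram matrix with positive diagonal is either Euclidean or Lorentzian, and $M$ contains planes of both kinds. The map $(y,z)\mapsto(\alpha,\beta,\gamma)$ is a submersion where $y$ and $z$ are linearly independent. So (5) holds almost everywhere on $(0,\infty)^3$.

Put $b(\alpha)=\int_1^2C(\alpha,\gamma)\,d\gamma$. Integrating (5) gives $C(\alpha,\beta)=1-b(\alpha)-b(\beta)$. Substituting back gives $b(\alpha)+b(\beta)+b(\gamma)=1$. Therefore $b=1/3$ and $C=1/3$ almost everywhere. ∎

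### 4.4 Neighbouring atoms cannot all be shown together

From now on fix a smooth, non-negative, *even* function $\phi$, of integral one and with compact support in $S$. For an atom $x$ define
$$
V_\lambda(x)=V^\phi_\lambda(\omega-x),\qquad \tilde V_\lambda(x)=\sum_{y\in\Pi}\phi_\lambda(y)\,\sigma(x,y).
$$
The first uses a window centred on $x$, and the second a window centred on the origin.

For a bounded region $B$, atoms $x\in B$ and $\lambda\ge1$,
$$
|V_\lambda(x)|,\ |\tilde V_\lambda(x)|\le K_\lambda,\qquad |V_\lambda(x)-\tilde V_\lambda(x)|\le K_\lambda/\lambda . \tag{6}
$$
Here $K_\lambda$ is a constant times $\lambda^{-d}$ times the number of atoms in a ball of radius proportional to $\lambda$. It is bounded in every $L^p$, $p<\infty$, uniformly in $\lambda$. These bounds justify each passage below from convergence in probability to convergence of moments.

Call a movie **flat** along $\lambda_n\to\infty$ if, for each bounded $B$,
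$$
\max_{x,x'\in\Pi\cap B}|\tilde V_{\lambda_n}(x)-\tilde V_{\lambda_n}(x')|\to0\quad\text{in probability}.
$$
The movie that follows an inertial time coordinate is flat: only a negligible fraction of a large window is shown between two neighbouring atoms.

**Lemma 4.** *No frame-free movie is flat along any sequence.*

*Proof.* Suppose one is, and abbreviate $\lambda_n$ to $n$ in subscripts. Let $X$ be the atom nearest the origin and put $\xi_n=\tilde V_n(X)$. This is bounded in every $L^p$. By flatness and (6), for each bounded $B$,
$$
\max_{x\in\Pi\cap B}|V_n(x)-\xi_n|\to0\quad\text{in probability}. \tag{7}
$$

Fix $\Lambda\in L$. The configuration $\Lambda\omega$ has the same law as $\omega$, and $\Lambda X$ is one of its atoms. Applying (7) to it shows that $\xi_n(\Lambda\omega)-V^{\phi\circ\Lambda}_n(\omega-X)\to0$ in probability. By Lemma 3 and (1),
$$
\mathbb E\sum_{x\in\Pi\cap B}\big|V_n^{\phi\circ\Lambda}(\omega-x)-V_n^\phi(\omega-x)\big|^2\to0
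$$
for every bounded $B$. Using (7) once more, $\xi_n\circ\Lambda-\xi_n\to0$ in probability, and hence in $L^2$.

By Lemma 1, the translation invariant variables $Y_n=T\xi_n$ satisfy $\|\xi_n-Y_n\|_2\to0$. They too are bounded in every $L^p$. So (7) holds with $Y_n$ in place of $\xi_n$. For a ball $B$, Lemma 3 now gives
$$
\mathbb E\Big[Y_n\sum_{x\in\Pi\cap B}V_n(x)\Big]=\mathbb E\sum_{x\in\Pi\cap B}V_n(x)^2+o(1)=\frac{|B|}3+o(1). \tag{8}
$$

But the left side of (8) is zero. Consider the locally finite signed measure
$$
\mathbb E\Big[Y_n\sum_{x,y\in\Pi}\sigma(x,y)\,\delta_{(x,y)}\Big].
$$
It is invariant under joint translations, so it is the product of $dx$ with a signed measure $\nu_n$ in the variable $y-x$. Since $\sigma$ is antisymmetric, $\nu_n$ is odd. The left side of (8) equals $|B|\int\phi_{\lambda_n}\,d\nu_n$, which vanishes because $\phi$ is even. This is a contradiction. ∎

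### 4.5 Proof of Theorem 1

By (b) we may assume that the movie is ergodic.

*A scalar on each atom.* By Lemma 3, the variables $V^\phi_\lambda$ are bounded in $L^2(\mathbb P_0)$ as $\lambda\to\infty$. Choose $\lambda_n\to\infty$ along which they converge weakly, to $u$ say. Lemma 3 also gives $V^\phi_\lambda\circ\Lambda-V^\phi_\lambda\to0$, so $u$ is $L$-invariant. Mark each atom $x$ with $u(x)=u(\omega-x)$. By (1), this marking commutes almost surely with each element of $G$. The marked process is therefore invariant and ergodic.

*The scalar is monotone.* Let $B$ be bounded, and let $\mathcal A$ be any measurably chosen set of pairs $(x,x')$ of atoms in $B$ with $x'\lhd x$. Then
$$
\mathbb E\sum_{\mathcal A}\big(\tilde V_n(x)-\tilde V_n(x')\big)\longrightarrow\mathbb E\sum_{\mathcal A}\big(u(x)-u(x')\big). \tag{9}
$$
To see this, replace $\tilde V_n$ by $V_n$ using (6). The sum becomes $\sum_{x\in\Pi\cap B}h(x,\omega)V_n(x)$, with weights $|h|\le N(B)$ that do not depend on $n$. By (1), its expectation is the inner product of $V^\phi_{\lambda_n}$ with the fixed element $\int_Bh(x,\omega+x)\,dx$ of $L^2(\mathbb P_0)$. Weak convergence gives (9).

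For $x'\lhd x$, transitivity makes every term non-negative in
$$
\tilde V_n(x)-\tilde V_n(x')=\sum_{y\in\Pi}\phi_{\lambda_n}(y)\big(\sigma(x,y)-\sigma(x',y)\big). \tag{10}
$$
Take $\mathcal A$ to be the pairs with $u(x)<u(x')$. Then (9) shows that $\mathcal A$ is almost surely empty. Thus, almost surely,
$$
x'\lhd x\quad\Longrightarrow\quad u(x')\le u(x). \tag{11}
$$

*No value has positive probability.* Suppose $\mathbb P_0(u=a)=\theta>0$, and let $\Pi'=\{x\in\Pi:u(x)=a\}$. By Lemma 2 with two marks, $\Pi'$ is a Poisson process of density $\theta$. Its joint law with the restricted order is invariant.

Take $\mathcal A$ in (9) to be the pairs lying in $\Pi'$. The limit is zero, so the non-negative quantities (10) tend to zero in mean for these pairs. Restricting the sum in (10) to $y\in\Pi'$ only decreases them. Now dilate spacetime by $\theta^{1/d}$ to restore unit density. We obtain a frame-free movie that is flat along $\theta^{1/d}\lambda_n$, contradicting Lemma 4.

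*Conclusion.* Apply Lemma 2 to the marks obtained by sorting $u(x)$ into the cells of finer and finer finite partitions of $\mathbb R$. It follows that the $u(x)$ are independent and identically distributed, independently of $\Pi$. Their distribution is continuous, so almost surely they are distinct. By (11), $\lhd$ is the order of these labels. The movie is the shuffle. ∎

## 5 In the light of the theorem

### 5.1 Simultaneous births

Dowker also considers showing births as simultaneous. Let a *movie with ties* be a random total preorder on a sprinkling.

**Corollary 1.** *For $d\ge3$, every frame-free movie with ties is obtained from the shuffle as follows. Choose a random open set $O\subset(0,1)$, independent of the atoms and their labels, and tie atoms whose labels lie in the same component of $O$.*

*Proof.* Break the ties with independent uniform random numbers, and pass to an ergodic component of the joint law. By Theorem 1, the resulting linear order is the shuffle. Its label $U(x)$ can be recovered as the limiting fraction of atoms shown before $x$ in growing balls.

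Let $O$ be the union of the intervals $(U(x),U(y))$ over tied pairs $x\lhd y$. This set is invariant, so it is deterministic in the ergodic component. Almost surely, then, no label is an endpoint of a component of $O$, and tied atoms have labels in the same component.

Conversely, a closed interval within $O$ is covered by a finite chain of overlapping intervals $(U(x),U(y))$. Labels are dense, so each overlap contains one, and all atoms with labels in the closed interval are tied. Finally, the labelled sprinkling has the same law in every ergodic component, which gives the independence. ∎

This is the form that Gnedin found for exchangeable ordered partitions [11]. Ties therefore add no information about precedence.

### 5.2 Finite events and a Beginning

Dowker's examples are a finite event and a universe with a Beginning. Both have faithful movies, because they admit natural labellings. Their boundaries break Poincaré invariance, so the question is whether a movie can forget the boundary as it recedes.

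Call an event **bounded** if it depends only on the atoms in a bounded region and on their order. Let $D_n$ be regions such that every bounded set lies in $D_n$ for all large $n$.

**Corollary 2.** *Let $d\ge3$, and let $\mathbb P_n$ be any movie of a sprinkling of $D_n$. Suppose that $\mathbb P_n(gE)-\mathbb P_n(E)\to0$ for each $g\in G$ and each bounded event $E$. Then $\mathbb P_n(E)$ converges to the shuffle probability of $E$, for each bounded event $E$.*

*Proof.* Restricted to a ball $B\subset D_n$, the law $\mathbb P_n$ has density at most $N(B)!$ with respect to the shuffle. The law of $N(B)$ does not depend on $n$, so these densities are uniformly integrable. By the Dunford–Pettis theorem and a diagonal argument, every subsequence has a further subsequence that converges on all bounded events. The limits on different balls are consistent, so they define a movie. It is frame-free by hypothesis, and so it is the shuffle. ∎

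In any fixed region, such movies asymptotically reverse half of the related pairs on average. Conversely, suppose a sequence of movies does better than chance there by a fixed margin. Then some single bounded event and some single Poincaré transformation reveal a failure of invariance that does not tend to zero. This applies to every way of choosing natural labellings.

### 5.3 Two dimensions

For $d=2$, show the atoms in order of the null coordinate $x^0+x^1$. Almost surely there are no ties, and the movie is faithful. Boosts rescale this coordinate by a positive factor and translations shift it, so the movie is frame-free. A fair coin choosing between $x^0+x^1$ and $x^0-x^1$ makes it invariant under spatial reflection as well.

The condition $d\ge3$ is thus sharp in Theorem 1 and in the Minkowski case of Theorem 2. That the order of births is partial does not by itself rule out a faithful frame-free movie. The dimension matters.

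### 5.4 The internal view

Let $\gamma$ be an inertial worldline, and show each atom at the moment it enters the causal past of the observer on $\gamma$. In coordinates where $\gamma$ is the time axis, this moment is $x^0+|\mathbf x|$. The resulting movie is faithful, and it is a covariant function of the pair $(\Pi,\gamma)$.

These observers agree on precisely the relations of $\prec$. For if $x$ and $y$ are unrelated, an observer through $x$ sees $x$ first and an observer through $y$ sees $y$ first.

So each such observer has a faithful movie, while by Theorem 1 any frame-free way of combining their movies into one loses all information about precedence. This gives a precise form to Dowker's contrast between internal and external views.

### 5.5 Comparison with earlier work

Stein [12], and Clifton and Hogarth [13], showed that invariance ties a relation of becoming to the causal structure of Minkowski spacetime. Their relations are non-random and defined on the continuum. Theorem 2 allows the relation to be random and to depend on the atoms, and Theorem 1 also drops the requirement that it respect precedence. Wüthrich and Callender [14] examine becoming in causal set growth from a philosophical standpoint.

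Bombelli, Henson and Sorkin [5] proved that a sprinkling determines no direction equivariantly. Dowker and Sorkin [6] did the same for orientations and for certain lattices. Theorem 1 adds linear orders to this list, since the shuffle is not a function of $\Pi$. It also goes beyond non-existence, by classifying all the invariant random choices. The Euclidean analogue is false: Holroyd and Peres [15] order the points of a Poisson process by a deterministic, isometry equivariant rule.

The closest mathematical precedents concern countable structures. Angel, Kechris and Lyons [16] proved that the uniform order is the only invariant random order on the random graph. Jahel and Tsankov [17] extended this to a large class of homogeneous structures, using a de Finetti theorem, and my route through independent labels follows theirs in outline. Their hypothesis of $\aleph_0$-categoricity has no counterpart here, where only the law of the structure is assumed symmetric. Lemmas 2 to 4 take its place.

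Glasner, Lin and Meyerovitch [18], and Alpeev [19], found invariant partial orders on non-amenable countable groups that have no invariant random linear extension. The use of disjoint, equally probable events in Theorem 2 is the wandering set method of [18].

## 6 Discussion

For a causal set sprinkled into four-dimensional Minkowski spacetime, Dowker's conclusion survives randomness, hidden variables, unlimited non-locality and the toleration of error. A movie either has a law that breaks Poincaré invariance or says nothing about the order of births.

The results have limits. They are kinematical, and they apply to a growth dynamics only insofar as it produces causal sets that resemble sprinklings. A boundary, or matter with a rest frame, can supply a preferred movie, and the theorems show that some such breaking of the symmetry is necessary. Corollary 2 gives no rate of convergence. The proof of Theorem 1 uses dilations and translations, and I do not know whether its conclusion holds in de Sitter spacetime, where I have proved only Theorem 2.

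Nothing here establishes that conscious experience is the internal view of the birth process. The theorems secure the premise on which that proposal rests, namely that no frame-free movie can take the place of the internal view.
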